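\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An exact boundary of Bell nonlocality in top quark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Top-antitop pairs display a hierarchy of quantum correlations that runs from discord to Bell nonlocality. The last level has so far been identified with the violation of the CHSH inequality, which is only a sufficient condition. Here we prove that it is also necessary in a finite region of the integrated $t\bar t$ spin states. If the spin correlation along the beam satisfies $|C_z|\leq 0.45$, an unpolarized state admits a local hidden variable model for all projective measurements if and only if its transverse correlation satisfies $|C_\perp|\leq 1/\sqrt2$. The proof is analytic and tolerates small polarizations. It extends Krivine's optimal model for coplanar measurements to the whole Bloch sphere with no loss of visibility. As a consequence, the leading-order state at the production threshold is Bell nonlocal exactly when its gluon-fusion fraction exceeds $1/\sqrt2$. Up to $|C_z|=0.52$, a value expected at the LHC with toponium, we locate the true boundary to within $0.005$ in $C_\perp$.
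\end{abstract}

\maketitle

\textit{Introduction.}---Top quarks decay before the strong interaction can randomize their spin. The spin state of a top-antitop ($t\bar t$) pair can therefore be reconstructed from its decay products, turning the Large Hadron Collider (LHC) into a source of qubit pairs~\cite{Afik2021}. Their entanglement has been observed by ATLAS and CMS~\cite{ATLAS,CMS}.

Afik and Mu\~noz de Nova~\cite{Afik2023} added discord and steering to this program and mapped the hierarchy
\begin{equation*}
\text{Bell nonlocal}\subset\text{steerable}\subset\text{entangled}\subset\text{discordant}
\end{equation*}
in $t\bar t$ production. Since then, discord and evidence for steering have been extracted from CMS data~\cite{Afik2026}, and dedicated collider analyses have appeared~\cite{Han2026,Aguilar2026}. These works use necessary and sufficient criteria for the three weaker levels. For Bell nonlocality they use, like earlier studies~\cite{Fabbrichesi2021,Afik2022}, the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH,Horodecki1995}.

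A state that satisfies CHSH may still violate an inequality with more settings. This happens already for a singlet mixed with white noise, the Werner state~\cite{Vertesi2008}. Its critical visibility is $v_W=1/K_G(3)$, with $K_G(3)$ the Grothendieck constant of order three~\cite{Acin2006}. The exact value is unknown, and a sequence of computer-assisted works~\cite{Hirsch2017,Designolle2023} has led to the bounds reported in Ref.~\cite{Capibara},
\begin{equation}\label{eq:vW}
0.6919<v_W<0.6924,
\end{equation}
which lie below the CHSH value $1/\sqrt2$. For measurements confined to a plane, Krivine's theorem $K_G(2)=\sqrt2$ does give a local model up to $1/\sqrt2$~\cite{Krivine1979,Acin2006}. However, it says nothing about other directions, and positivity forces any state with this planar correlation to have a correlation of at least $\sqrt2-1\simeq0.414$ along the normal.

Here we build a local model that keeps the optimal planar correlation and adds a normal correlation of $0.45$. This is enough to reach physical states, and it proves that a segment of the CHSH line of Ref.~\cite{Afik2023} is the true boundary of Bell nonlocality. In particular, it completes the hierarchy at the $t\bar t$ production threshold.

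\textit{Two-qubit Bell locality.}---Consider two qubits with Bloch vectors $\mathbf B^\pm$ and correlation matrix $\mathbf C$, whose spins are measured along unit vectors $\va,\vb$. The state is \emph{Bell local} if, for every finite set of directions, there are jointly distributed random variables $A(\va),B(\vb)\in[-1,1]$ with
\begin{equation}\label{eq:LHV}
\E A=\mathbf B^+\!\cdot\va,\quad \E B=\mathbf B^-\!\cdot\vb,\quad \E AB=\va\cdot\mathbf C\,\vb.
\end{equation}
Local coins turn $A,B$ into outcomes $\pm1$, so this means that no Bell inequality is violated by projective measurements. Other two-outcome measurements are mixtures of projective and trivial ones, and are also covered.

\begin{theorem}
Let a two-qubit state have correlation matrix $\mathbf C=\mathrm{diag}(C_\perp,C_\perp,C_z)$, with
\begin{equation}\label{eq:strip}
\frac{|C_z|}{0.45}+6\left(|\mathbf B^+|+|\mathbf B^-|\right)\leq1.
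\end{equation}
Then it is Bell local if and only if $|C_\perp|\leq1/\sqrt2$.
\end{theorem}

Necessity is immediate, since transverse measurements give the CHSH value $2\sqrt2|C_\perp|$. The next three sections prove sufficiency.

We call a function $L(\va,\vb)$ \emph{local} if it equals $\E AB$ as above, with no condition on the marginals. These can always be set to zero by multiplying $A$ and $B$ by a shared random sign. Let $\|L\|$ be the smallest $N$ such that $L/N$ is local. This is a norm. It does not increase when the settings of either party are relabeled, or when $L$ is multiplied by a function of one party's setting bounded by $1$. It also obeys the triangle inequality for infinite sums, because the local correlations of finitely many settings form a closed polytope.

We write $\va=(s_a\cos\varphi_a,s_a\sin\varphi_a,u_a)$ with $s_a\geq0$, and similarly for $\vb$. We also set
\begin{equation*}
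r=s_as_b,\quad \Delta=\varphi_a-\varphi_b,\quad q(\Delta)=\frac{\cos\Delta}{\sqrt2}.
\end{equation*}
The main task is to show that
\begin{equation}\label{eq:K}
K(\va,\vb)=r\,q(\Delta)+0.45\,u_au_b
\end{equation}
is local. On the equator, $r=1$, this function saturates CHSH at $\Delta=\pm\pi/4$. No visibility can thus be sacrificed to absorb an approximation error, as is done in numerical constructions~\cite{Hirsch2017,Designolle2023}. We will instead absorb errors that vanish at those angles.

\textit{Planar model.}---We first recall Krivine's model~\cite{Krivine1979}. Let $f(x)$ be the average of $\sgn\cos(x-\delta)$ over $|\delta|\leq\pi/4$, with density proportional to $1-(4\delta/\pi)^2$. Then $f$ is even, $f(x+\pi)=-f(x)$, and $f=1$ on $[0,\pi/4]$. On $[\pi/4,\pi/2]$, $f=(3v-v^3)/2$ with $v=2-4x/\pi$. Hence $1-|f|$ has mean $3/16$.

With $\lambda$ a uniform angle, take $A=f(\varphi_a-\lambda)$ and $B=\sgn\cos(\varphi_b-\lambda)$. Their correlation $p(\Delta)$ is the triangular wave $\sum_{j\,\mathrm{odd}}8\cos j\Delta/(\pi j)^2$ averaged over $\delta$. The average multiplies the $j$th harmonic by $3(\sin\xi-\xi\cos\xi)/\xi^3$, with $\xi=j\pi/4$. In terms of the signs $\chi_j=\sqrt2\cos(j\pi/4)=\pm1$,
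\begin{gather*}
p(\Delta)=-\sum_{j\,\mathrm{odd}}\gamma_j\chi_j\,q(j\Delta),\\
\gamma_j=\frac{384}{\pi^4j^4}\left[1-(-1)^{(j-1)/2}\frac{4}{\pi j}\right].
\end{gather*}
For $j\geq3$ we have $\gamma_j>2.93/j^4$. The triangular wave is linear on $[0,\pi/2]$, so $p(\pi/4)=1/2$. This gives $-\gamma_1=1+\gamma$, with $\gamma=\sum_{j\geq3}\gamma_j<0.0772$. Therefore
\begin{equation}\label{eq:Krivine}
(1+\gamma)\,q(\Delta)=p(\Delta)+\sum_{j\geq3}\gamma_j\chi_j\,q(j\Delta).
\end{equation}
Each $q(j\Delta)$ is a relabeling of $q(\Delta)$, so $(1+\gamma)\|q\|\leq1+\gamma\|q\|$. Since $\|q\|$ is finite, $\|q\|\leq1$, which is Krivine's theorem. We need to know that this model leaves room for corrections.

\begin{lemma}\label{lem:planar}
(i) If $d(\Delta)=\sum_{j\,\mathrm{odd}}d_j\cos j\Delta$ satisfies $d(\pi/4)=0$ and $|d_j|\leq0.95/j^4$ for $j\geq3$, then $q+d$ is local.

(ii) If $L$ is local, so are $rq+(1-s_a)L/6$ and $rq+(1-s_b)L/6$.
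\end{lemma}

\begin{proof}
(i) Since $d(\pi/4)=0$, we can write $d=\sum_{j\geq3}e_j[\chi_jq(j\Delta)-q(\Delta)]$ with $e_j=\sqrt2\chi_jd_j$. Applying Eq.~\eqref{eq:Krivine} to one half of $q$,
\begin{align*}
q+d={}&\Big(\frac12-\sum_{j\geq3}e_j\Big)q+\frac{p}{2(1+\gamma)}\\
&+\sum_{j\geq3}\Big(\frac{\gamma_j}{2(1+\gamma)}+e_j\Big)\chi_jq(j\Delta).
\end{align*}
The hypothesis gives $|e_j|\leq\gamma_j/[2(1+\gamma)]$. The weights are then nonnegative and add up to one.

(ii) Equation~\eqref{eq:Krivine} provides a model $(A_0,B_0)$ for $q$ that uses $f$ with probability $1/(1+\gamma)$. Let $F(\va)=1-|f(\varphi_a-\lambda)|$ in that branch and $F=0$ otherwise. Then $|A_0|+F\leq1$, and $m=\E F=3/[16(1+\gamma)]>1/6$ for every $\va$. Take a model $(A',B')$ for $L$ and a random sign $\sigma$, independent of each other and of the rest. The variables
\begin{equation*}
A=s_aA_0+\frac{\sigma FA'}{6m},\qquad B=s_bB_0+\sigma(1-s_b)B'
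\end{equation*}
are bounded by $1$ and give $\E AB=rq+(1-s_b)L/6$. The other case follows by exchanging the parties.
\end{proof}

\textit{Gaussian model.}---Suppose that $H(\va,\vb)=\langle x_\va,y_\vb\rangle$ for vectors of norm at most one. We may pad them to unit norm in orthogonal directions. If each party outputs the sign of the projection of its vector on a shared Gaussian vector, Grothendieck's identity gives the correlation $(2/\pi)\arcsin H$. Following Krivine~\cite{Krivine1979}, one would like to choose $H=\sin(\pi K/2)$.

This choice fails on the equator. There $H(\pi/4)=1/\sqrt2$, and the vectors can have unit norm only if the $j$th harmonic of $H$ has the sign $\chi_j$. The fifth harmonic has the opposite sign. We repair this by adding a small third harmonic to $K$, which will be removed afterwards. Define
\begin{gather}
\Xi=\kappa\,r\cos\Delta+\mu\,r^3\cos3\Delta,\qquad Y=\tau\,u_au_b,\label{eq:Xi}\\
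\mu=0.007,\qquad \kappa=\frac{\pi}{2\sqrt2}+\mu,\qquad \tau=0.708.\nonumber
\end{gather}
Note that $\Xi=\pi/4$ at $(r,\Delta)=(1,\pi/4)$. With this choice all harmonics of $\sin\Xi$ up to the eleventh have the right sign, and the higher ones can be canceled by a tiny correction.

\begin{lemma}\label{lem:gauss}
There is a real series $\zeta=\sum_{n,j\,\mathrm{odd}}\zeta_{nj}r^n\cos j\Delta$, vanishing at $(r,\Delta)=(1,\pi/4)$, such that
\begin{equation}\label{eq:zeta}
\sum_{n,j}|\zeta_{nj}|\,1.1^n\cosh(j\ln1.5)\leq1.5\times10^{-6},
\end{equation}
and $L_G=(2/\pi)(\Xi-\zeta+Y)$ is local.
\end{lemma}

The Appendix proves the lemma by constructing vectors for $H=\sin(\Xi-\zeta+Y)$.

\textit{Exact model.}---We now remove the two unwanted terms in $L_G$. Let $D=2\zeta/\pi$, with coefficients $D_{nj}$. We claim that
\begin{equation}\label{eq:absorb}
rq+\Lambda D\quad\text{is local for }0\leq\Lambda\leq700.
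\end{equation}
The restriction $d(\Delta)$ of $D$ to $r=1$ vanishes at $\pi/4$. By Eq.~\eqref{eq:zeta}, its coefficients obey
\begin{equation*}
|d_j|\leq2\times10^{-6}\,(1.5)^{-j}\leq3.5\times10^{-4}/j^4.
\end{equation*}
For the rest of $D$ we use
\begin{equation*}
r^{n-1}-1=(s_a^{n-1}-1)s_b^{n-1}+(s_b^{n-1}-1),
\end{equation*}
together with $1-s^{n-1}\leq n(1-s)$, $n\leq4\times1.1^n$ and $\|\cos j\Delta\|\leq\sqrt2$. This yields
\begin{equation*}
D=r\,d+(1-s_a)L_1+(1-s_b)L_2,
\end{equation*}
with $\|L_{1,2}\|\leq\sqrt2\sum n|D_{nj}|<6\times10^{-6}$. Hence $rq+\Lambda D$ is the average of $r(q+3\Lambda d)$, $rq+3\Lambda(1-s_a)L_1$ and $rq+3\Lambda(1-s_b)L_2$. All three are local by Lemma~\ref{lem:planar}, which proves the claim.

The third harmonic is removed with a copy of $K$ itself. Replace $\va$ by $(-s_a^3\cos3\varphi_a,-s_a^3\sin3\varphi_a,u_a)$ and $\vb$ by $(s_b^3\cos3\varphi_b,s_b^3\sin3\varphi_b,u_b)$ in the bilinear function $K$. The result is
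\begin{equation*}
\tilde K=-r^3q(3\Delta)+0.45\,u_au_b.
\end{equation*}
Both new vectors lie in the unit ball, so $\|\tilde K\|\leq\|K\|$. Moreover, Eq.~\eqref{eq:Xi} gives
\begin{equation*}
L_G=rq+\frac{2\tau}{\pi}u_au_b+\frac{2\sqrt2\mu}{\pi}(K-\tilde K)-D.
\end{equation*}
Since $2\tau/\pi=0.450726\ldots$, we can fix $\epsilon>0$ by $(1-\epsilon)2\tau/\pi=0.45$. Then $\Lambda=(1-\epsilon)/\epsilon<620$, and
\begin{equation*}
(1-\epsilon)L_G+\epsilon\,(rq+\Lambda D)=(1+g)K-g\tilde K,
\end{equation*}
with $g=(1-\epsilon)2\sqrt2\mu/\pi>0$. The left side is local by Lemma~\ref{lem:gauss} and Eq.~\eqref{eq:absorb}. Thus $(1+g)\|K\|\leq1+g\|K\|$. As $\|K\|\leq3$ is finite, we conclude that $\|K\|\leq1$.

To finish, let $|C_\perp|\leq1/\sqrt2$. We mix four models, all with transverse correlation $C_\perp r\cos\Delta$.
\begin{enumerate}
\item With weight $|C_z|/0.45$, we use $K$ with $\vb$ replaced by $(\sqrt2C_\perp b_x,\sqrt2C_\perp b_y,b_z\sgn C_z)$, which lies in the unit ball, and with zero marginals.
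\item With weight $6|\mathbf B^+|$, we use the notation of Lemma~\ref{lem:planar}(ii) and take $B=\sigma s_bB_0$ and
\begin{equation*}
A=\sqrt2C_\perp\sigma s_aA_0+\frac{F}{6m}\,\frac{\mathbf B^+\cdot\va}{|\mathbf B^+|}.
\end{equation*}
\item With weight $6|\mathbf B^-|$, we do the same with the parties exchanged.
\item With the remaining weight, we use $\sqrt2C_\perp rq$ with zero marginals.
\end{enumerate}
The last weight is nonnegative by Eq.~\eqref{eq:strip}. The mixture satisfies Eq.~\eqref{eq:LHV}, and the theorem is proved.

\textit{Integrated $t\bar t$ quantum state.}---Averaging the $t\bar t$ state over top directions, with the $z$ axis along the beam, gives $\mathbf C=\mathrm{diag}(C_\perp,C_\perp,C_z)$. At leading order (LO) in QCD the polarizations vanish, and the physical states fill the triangle $2|C_\perp|\leq1-C_z$, $C_z\geq-1$~\cite{Afik2023}. The theorem decides the Bell locality of every such state with $|C_z|\leq0.45$. The segments
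\begin{equation*}
|C_\perp|=1/\sqrt2,\qquad -0.45\leq C_z\leq1-\sqrt2
\end{equation*}
belong to the true boundary. Except at the endpoint $C_z=1-\sqrt2$, they consist of full-rank states. Equation~\eqref{eq:strip} shows that the conclusion survives small polarizations, including $CP$-violating ones. At $|C_z|=0.42$, for instance, it allows $|\mathbf B^+|+|\mathbf B^-|\leq0.011$.

At the production threshold, gluon fusion gives a singlet $|\Psi^-\rangle$, while quark annihilation gives spins classically aligned along the beam~\cite{Afik2022}. If $w$ is the gluon-fusion fraction, the LO state at any hadron collider is
\begin{equation}\label{eq:threshold}
\rho=w|\Psi^-\rangle\langle\Psi^-|+\frac{1-w}{2}\big(|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|+|{\downarrow\downarrow}\rangle\langle{\downarrow\downarrow}|\big),
\end{equation}
so that $C_\perp=-w$ and $C_z=1-2w$. It is separable for $w\leq1/2$ and violates CHSH for $w>1/\sqrt2$~\cite{Afik2022}. In between, $|C_z|\leq\sqrt2-1<0.45$, and the theorem applies. Therefore
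\begin{equation}\label{eq:wc}
\rho\ \text{is Bell nonlocal}\iff w>1/\sqrt2.
\end{equation}
For comparison, mixing Krivine's planar model with the best Werner-state model, Eq.~\eqref{eq:vW}, proves locality only up to $w\simeq0.698$.

All four levels of the hierarchy are now fixed for this state. Discord appears for $w>0$ and entanglement for $w>1/2$. Steering appears for $w>w_s$, where the criterion of Refs.~\cite{Jevtic2015,Nguyen2016,Afik2023} gives $0.60<w_s<0.61$. The state is steerable and yet Bell local exactly for $w_s<w\leq1/\sqrt2$.

The theorem also constrains the boundary at larger $|C_z|$. Let $c(x)$ be the largest $|C_\perp|$ giving a local correlation at $|C_z|=x$; the signs of $C_\perp,C_z$ can be changed by relabeling $\vb$. Mixing $K$ with the Werner-state model gives
\begin{equation}\label{eq:window}
0\leq\frac1{\sqrt2}-c(x)\leq0.063\,(x-0.45)
\end{equation}
for $0.45\leq x\leq0.69$. Conversely, averaging a local model over cyclic permutations of the axes gives an isotropic one, so $2c(x)+x\leq3v_W$. By Eq.~\eqref{eq:vW}, $c(x)<1/\sqrt2$ for $x\geq0.663$. Since $c$ is concave and nonincreasing, the true boundary leaves the line $|C_\perp|=1/\sqrt2$ at a single value of $|C_z|$, located between $0.45$ and $0.663$.

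\textit{Experimental considerations.}---Decay distributions do not constitute a Bell test~\cite{Abel2025}. As in previous collider studies, our statements concern the spin state reconstructed from them. Within the region~\eqref{eq:strip}, the marker $\sqrt2|C_\perp|-1$ used in threshold analyses~\cite{Aguilar2026} is complete: if it is not positive, no Bell inequality with any number of spin directions is violated by the state.

Realistic LHC selections include pairs above threshold and reach the CHSH line somewhat outside this region. The simulation of Ref.~\cite{Aguilar2026}, which includes toponium, gives $C_\perp\simeq-0.71$ and $C_z\simeq-0.52$ for an invariant mass below $370$~GeV and a cut on the pair velocity. We have not determined the exact boundary there. However, Eq.~\eqref{eq:window} places it less than $0.005$ from the CHSH line, against $0.011$ from the earlier models. This is smaller than the statistical uncertainty of about $0.007$ on $C_\perp$ projected in that work.

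\textit{Conclusions.}---We have shown that the CHSH criterion is necessary and sufficient for Bell nonlocality, under all projective measurements, in a finite region of the integrated $t\bar t$ states. This includes the Bell transition of the LO threshold state, whose hierarchy of quantum correlations is now exact at every level.

For quantum information, Eq.~\eqref{eq:wc} gives a closed-form nonlocality threshold for a noisy singlet, strictly above its steering threshold. For collider physics, it shows that near the production threshold little or nothing can be gained by replacing CHSH with inequalities that use more settings.

The constant $0.45$ is not claimed to be optimal, and raising it to about $0.52$ would make the result exact for realistic LHC selections. Unequal transverse correlations remain to be treated. So do measurements with more than two outcomes, which were recently shown not to change the threshold of Werner states~\cite{WernerPOVM}.

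\section*{Appendix: Proof of Lemma~\ref{lem:gauss}}

\textit{Correction term.}---For series $G=\sum_{n,j\geq0}G_{nj}r^n\cos j\Delta$ and $z>1$, define
\begin{equation*}
|G|_z=\sum_{n,j}|G_{nj}|\,1.1^n\cosh(j\ln z).
\end{equation*}
This is a Banach algebra norm, because $\cos$ and $\cosh$ obey the same product rule. We have $|\Xi|_{1.5}<1.35$ and $|\Xi|_8<7.38$.

Let $T$ be the part of $\sin\Xi$ with harmonics $j\geq13$. Comparing the two norms,
\begin{equation*}
|T|_{1.5}\leq1.0001\,(3/16)^{13}\sinh7.38<2.85\times10^{-7}.
\end{equation*}
Set $\eta=T-\eta_0\,r\cos\Delta$ with $\eta_0=\sqrt2\,T(1,\pi/4)$, so that $\eta(1,\pi/4)=0$. As $\cosh(13\ln1.5)>97$, we get $|\eta_0|<5\times10^{-9}$ and $|\eta|_{1.5}<3\times10^{-7}$.

We define $\zeta$ by
\begin{equation}\label{eq:defzeta}
\sin(\Xi-\zeta)=\sin\Xi-\eta,
\end{equation}
or equivalently
\begin{equation*}
\zeta=\eta\sec\Xi-(1-\cos\zeta)\tan\Xi+(\zeta-\sin\zeta).
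\end{equation*}
The Taylor coefficients of $\sec$ and $\tan$ are nonnegative, so $|\sec\Xi|_{1.5}$ and $|\tan\Xi|_{1.5}$ are below $\sec1.35<4.57$. The right side is thus a contraction of the ball $|\zeta|_{1.5}\leq1.5\times10^{-6}$ into itself. It preserves the real series with $n$ and $j$ odd. Its fixed point satisfies Eq.~\eqref{eq:zeta}, and it vanishes at $(1,\pi/4)$ by Eq.~\eqref{eq:defzeta}.

By the Cauchy-Schwarz inequality, $|\Xi+Y|\leq\kappa+\mu<1.13$. Hence $L_G=(2/\pi)\arcsin H$ with
\begin{equation}\label{eq:H}
H=(\sin\Xi-\eta)\cos Y+\cos(\Xi-\zeta)\sin Y.
\end{equation}
It remains to write $H$ as a scalar product of vectors of norm at most one.

\textit{Vector norms.}---Let $U=u^2$ and $X=s^2=1-U$. We say that a function has \emph{profile} $N(U)$ if it equals $\langle x_\va,y_\vb\rangle$ with $\|x_\va\|^2\leq N(U_a)$ and $\|y_\vb\|^2\leq N(U_b)$. Profiles are unaffected by an overall sign. They add under sums and multiply under products, by taking direct sums and tensor products of the vectors. The function $r^n\cos j\Delta$ has profile $X^n$, and $Y$ has profile $y=\tau U$. Thus $\cos Y$ and $\sin Y$ have profiles $\cosh y$ and $\sinh y$. We must show that $H$ has a profile bounded by $1$.

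We use the following rule. Let $G(r)=r^j\sum_n\alpha_nr^{2n}$, and put $M_k=\sum_{n:\,\alpha_n<0}n^k|\alpha_n|$. If $\alpha_0>M_0$, then $G$ has profile
\begin{equation}\label{eq:rule}
G(X)+2\Gamma U^2X^j,\qquad \Gamma=\frac{\alpha_0M_2}{\alpha_0-M_0}.
\end{equation}
To see this, note that for $P>Q>0$,
\begin{equation*}
P-Q\xi\xi'=\frac{(P-Q\xi)(P-Q\xi')-PQ(1-\xi)(1-\xi')}{P-Q}.
\end{equation*}
With $\xi=X_a^n$ and $\xi'=X_b^n$, this shows that $P-Qr^{2n}$ has profile $P-QX^{2n}+2PQ(1-X^n)^2/(P-Q)$. Apply it to each negative coefficient, with $Q=|\alpha_n|$ and $P=\alpha_0|\alpha_n|/M_0$. Summing and using $1-X^n\leq nU$ gives Eq.~\eqref{eq:rule}.

\textit{Harmonics.}---Let $h=\kappa/2$ and $\sum_nf_nx^n=\exp(hx-\mu x^3/2)$. Since $\Xi=h(\omega+\bar\omega)+\mu(\omega^3+\bar\omega^3)/2$ with $\omega=re^{i\Delta}$,
\begin{gather*}
e^{i\Xi}=g_0(r)+2\sum_{j\geq1}i^jg_j(r)\cos j\Delta,\\
g_j(r)=r^j\sum_{n\geq0}(-1)^nf_nf_{n+j}\,r^{2n}.
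\end{gather*}
The recurrence $(n+1)f_{n+1}=hf_n-0.0105f_{n-2}$, with $f_0=1$ and $f_n=0$ for $n<0$, gives the values in Table~\ref{tab:f}. For $n\geq14$ we use Cauchy's estimate on $|x|=8$, namely $|f_n|\leq525\times8^{-n}$. Table~\ref{tab:G} lists the resulting constants of Eq.~\eqref{eq:rule} for $G=2\sgn(f_j)\,g_j$.

\begin{table}[tb]
\caption{Taylor coefficients of $\exp(hx-\mu x^3/2)$.}\label{tab:f}
\begin{ruledtabular}
\begin{tabular}{rlrl}
$n$&$f_n$&$n$&$f_n$\\ \hline
0&$1$&7&$-7.42431\times10^{-6}$\\
1&$0.55886037$&8&$-3.97531\times10^{-7}$\\
2&$0.15616246$&9&$3.75908\times10^{-8}$\\
3&$0.02559100$&10&$9.8963\times10^{-9}$\\
4&$2.108441\times10^{-3}$&11&$8.8225\times10^{-10}$\\
5&$-9.22764\times10^{-5}$&12&$8.20\times10^{-12}$\\
6&$-5.33792\times10^{-5}$&13&$-7.64\times10^{-12}$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[tb]
\caption{Constants in Eq.~\eqref{eq:rule}. The last three columns are upper bounds.}\label{tab:G}
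\begin{ruledtabular}
\begin{tabular}{rllll}
$j$&$\alpha_0$&$M_0$&$M_2$&$\Gamma$\\ \hline
1&$1.117721$&$0.17466$&$0.17553$&$0.2081$\\
2&$0.312325$&$0.028604$&$0.028608$&$0.0315$\\
3&$0.051182$&$0.00239$&$0.002473$&$0.0026$\\
5&$1.846{\times}10^{-4}$&$5.97{\times}10^{-5}$&$5.99{\times}10^{-5}$&$9{\times}10^{-5}$\\
7&$1.485{\times}10^{-5}$&$4.6{\times}10^{-7}$&$5{\times}10^{-7}$&$6{\times}10^{-7}$\\
9&$7.518{\times}10^{-8}$&$1.2{\times}10^{-8}$&$1.2{\times}10^{-8}$&$2{\times}10^{-8}$\\
11&$1.764{\times}10^{-9}$&$2{\times}10^{-11}$&$8{\times}10^{-11}$&$10^{-10}$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{First term of $H$.}---The function $\sin\Xi-\eta$ contains only the odd harmonics $j\leq11$. Their coefficients are $2(-1)^{(j-1)/2}g_j$, plus $\eta_0r$ for $j=1$, which does not alter the bounds in Table~\ref{tab:G}. For all these $j$, Table~\ref{tab:f} shows that
\begin{equation*}
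(-1)^{(j-1)/2}\sgn f_j=\chi_j.
\end{equation*}
We can therefore apply Eq.~\eqref{eq:rule} to $\chi_j$ times each coefficient. As $\cos(j\pi/4)=\chi_j/\sqrt2$, the terms $G(X)$ add up to $\sqrt2(\sin\Xi-\eta)$ evaluated at $(r,\Delta)=(X,\pi/4)$.

The constants $\Gamma$ for odd $j$ sum to less than $0.211$. Also, $\eta(1,\pi/4)=0$ implies $\sqrt2|\eta(X,\pi/4)|\leq4\sqrt2\,U|\eta|_{1.5}<2\times10^{-6}U$. Hence $\sin\Xi-\eta$ has profile
\begin{equation*}
\cos\theta-\sin\theta+0.422\,U^2X+2\times10^{-6}U,
\end{equation*}
where
\begin{equation*}
\theta=\frac\pi4-\Xi(X,\pi/4)=\theta_1U+\theta_2(3U^2-U^3),
\end{equation*}
$\theta_1=(\kappa-3\mu)/\sqrt2\simeq0.775499$ and $\theta_2=\mu/\sqrt2\simeq0.004950$. We now use
\begin{gather*}
\cos\theta-\sin\theta\leq1-\theta-\theta^2/2+\theta^3/6+\theta^4/24,\\
\theta^2\geq\theta_1^2U^2+4\theta_1\theta_2U^3,\qquad 0\leq\theta\leq\pi U/4,
\end{gather*}
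and the Taylor series of $\cosh y$. The first term of Eq.~\eqref{eq:H} then has profile
\begin{align}
N_1={}&(1-0.7754U+0.1065U^2-0.3439U^3\nonumber\\
&+0.0159U^4)(1+0.2507U^2+0.0107U^4).\label{eq:N1}
\end{align}

\textit{Second term of $H$.}---The difference $\cos(\Xi-\zeta)-\cos\Xi$ has norm $|\cdot|_{1.5}$, and hence profile, at most $3\times10^{-6}$. For the second harmonic of $\cos\Xi$ we use Eq.~\eqref{eq:rule}, together with $2g_2(X)\leq h^2X^2-0.0279X^4$. The harmonics $j\geq4$ contain only powers $r^n$ with $n\geq4$, and the moduli of their coefficients sum to less than $0.0045$. Thus $\cos(\Xi-\zeta)-g_0$ has profile
\begin{equation}\label{eq:even}
h^2X^2-0.0234X^4+0.063\,U^2X^2+3\times10^{-6}.
\end{equation}

Next, write $g_0=1-h^2r^2+R$. Since $\sum_{n\geq2}f_n^2<0.0251$, $R$ has profile $0.0251X^4$. We decompose
\begin{align}
g_0\sin Y={}&YW+R\sin Y-h^2r^2(\sin Y-Y)\nonumber\\
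&+(\sin Y-Y+Y^3/6),\label{eq:g0}
\end{align}
with $W=1-h^2X_aX_b-\tau^2U_aU_b/6$. Because $X+U=1$, $W$ is a bilinear form in $(X,U)$. Let $\ell=0.2X-0.465U$. The form $W+\ell_a\ell_b$ has matrix
\begin{equation*}
\begin{pmatrix}1.04-h^2&0.907\\0.907&1.216225-\tau^2/6\end{pmatrix},
\end{equation*}
which is positive definite, as its diagonal entries are positive with product above $0.824>0.907^2$. So $W$ has profile $1-h^2X^2-\tau^2U^2/6+2\ell^2$.

The last three terms of Eq.~\eqref{eq:g0} have profiles $0.0251X^4\sinh y$, $h^2X^2(\sinh y-y)$ and $\sinh y-y-y^3/6$. Adding the profile of $YW$, and Eq.~\eqref{eq:even} multiplied by $\sinh y$, the second term of Eq.~\eqref{eq:H} has profile
\begin{align*}
&\sinh y-y^3/3+2y\ell^2+2h^2X^2(\sinh y-y)\\
&\quad+(0.0017X^4+0.063\,U^2X^2+3\times10^{-6})\sinh y.
\end{align*}
For $y\leq0.708$ we have $\sinh y-y\leq0.171y^3$. The profile is then at most $y\,(1.0019+2\ell^2-0.081U^2+0.122U^2X^2)$, which in turn is bounded by
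\begin{align}
N_2={}&0.7660U-0.3766U^2+0.6553U^3\nonumber\\
&-0.1727U^4+0.0864U^5.\label{eq:N2}
\end{align}

\textit{Total norm.}---In the sum of Eqs.~\eqref{eq:N1} and~\eqref{eq:N2}, the terms of degree five and higher are bounded by
\begin{equation*}
-0.0081U^5+0.0052U^6-0.0036U^7+0.0002U^8\leq0.
\end{equation*}
The remaining terms give
\begin{align*}
N_1+N_2\leq{}&1-0.0094U-0.0194U^2\\
&+U^3(0.1171-0.1193U).
\end{align*}
Finally, $U(0.1171-0.1193U)\leq0.1171^2/0.4772<0.0288$, so
\begin{equation*}
N_1+N_2\leq1-0.0094\,U(1-U)\leq1
\end{equation*}
for all $0\leq U\leq1$. Gaussian rounding of $H$ therefore produces $L_G$, which proves Lemma~\ref{lem:gauss}.\hfill$\square$

\end{document}
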